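\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\Crys}{\mathcal{C}rys}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\eps}{\varepsilon}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\C{\mathbb{C}}
\def\ttt{\mathbin{\tilde{\times}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[The combinatorial Satake equivalence]{A direct proof of the combinatorial geometric Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kamnitzer showed that the components of convolution fibres in the affine Grassmannian form a coboundary category, equivalent to the category of crystals of the dual group. We give an elementary proof, starting from the dimension formula for Mirkovi\'c--Vilonen cycles and Joseph's characterization of crystals. Once the cycles are lifted to the loop group, the tensor product becomes multiplication, the crystal operators come from one identity in $SL_2$, and the Sch\"utzenberger involution becomes an anti-automorphism.
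\end{abstract}

\maketitle

\section{Introduction}
Throughout, $G$ is a connected reductive group over $\C$, with Langlands dual $G^\vee$ and affine Grassmannian $\Gr$.

\subsection{The combinatorial Satake category}
Under the geometric Satake equivalence, the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ counts a set $C_{\lambda\mu}^\nu$ of components of a convolution fibre. Kamnitzer \cite{K} took these sets as the structure constants of a category $\CS$. Its associator compares the two triangulations of a quadrilateral in $\Gr$, and its commutor comes from the Chevalley involution of $G$.

\subsection{The equivalence with crystals}
Let $G^\vee$-$\Crys$ be the category of crystals, with the commutor of Henriques and Kamnitzer \cite{HK}. Our aim is a simpler proof of the main result of \cite{K}.

\begin{Theorem}\label{th:main}
$\CS$ is a coboundary category, and as such it is equivalent to $G^\vee$-$\Crys$.
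\end{Theorem}

The proof in \cite{K} rests on four earlier results:
\begin{itemize}
\item the Braverman--Gaitsgory theorems on Mirkovi\'c--Vilonen (MV) cycles and their tensor products \cite{BG}, proved with the geometric Satake equivalence;
\item a formula for the commutor in terms of Kashiwara's involution \cite{KT}, proved with MV polytopes;
\item the geometric realization of $B(\infty)$ and of that involution \cite{BFG};
\item the geometric form of the embedding $B(\lambda)\hookrightarrow B(\infty)$ \cite{BaGa}.
\end{itemize}

We use none of these. Apart from basic facts about $\Gr$ and the definitions in \cite{HK}, we need only the dimension formula for MV cycles and Joseph's uniqueness theorem, which serves in \cite{HK} as the definition of $B(\lambda)$. Both are also inputs to \cite{BG}. Perverse sheaves, polytopes and $B(\infty)$ do not appear.

The idea is to regard an MV cycle as a subset of the loop group of a Borel subgroup. Such subsets can be multiplied. They are also permuted by an anti-automorphism $\tau$, which is transposition followed by conjugation by $w_0$. We define the operators $f_i$ using root subgroups, and we define $e_i=\tau f_{i^*}\tau$. Thus $\tau$ is the Sch\"utzenberger involution by construction. Compatibility with associators then reduces to $(gh)k=g(hk)$, and compatibility with commutors to $\tau(gh)=\tau(h)\tau(g)$.

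\subsection{Earlier work}
The functor $\Phi$ below is Kamnitzer's. The bijection $P$, the existence of a crystal structure compatible with it, and the idea of identifying that structure by Joseph's theorem are due to Braverman and Gaitsgory \cite{BG}; see \cite{GS,BGL} for more than two factors. Our definition of $f_i$ is a formula which Baumann and Gaussent \cite[\S4]{BaGa} deduced from the original definition. The use of identity \eqref{eq:sl2} to form products of crystals comes from Berenstein and Kazhdan \cite{BK}. Goncharov and Shen \cite{GS} use valuations at generic points, together with positive structures, to relate those crystals to MV cycles. Lifts of the Sch\"utzenberger involution to the group appear in \cite{MG} and, in the form $\tau$, in \cite[\S11]{Ch}. What we add is the action of $\tau$ on lifted cycles, used both to establish the crystal axioms and to compute the commutor.

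\section{Background}
\subsection{Notation}
Fix a pinning of $G$, with maximal torus $T$, negative Borel subgroup $B_-=N_-T$, and root subgroups $x_i,y_i$ for the roots $\alpha_i,-\alpha_i$, where $i\in I$. Let $X\supset X_+$ be the sets of coweights and dominant coweights, $\alpha_i^\vee\in X$ the simple coroots, and $\rho$ the half sum of the positive roots. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$, where $w_0$ is the longest element of the Weyl group.

Let $g\mapsto g^\top$ be the anti-automorphism which fixes $T$ pointwise and exchanges $x_i(a)$ with $y_i(a)$. Choose a lift $\dot w_0$ which conjugates each $y_i(a)$ to $x_{i^*}(a)$, and put
$$\psi(g)=(g^\top)^{-1},\qquad \tau(g)=\dot w_0\,g^\top\dot w_0^{-1}.$$
Then $\tau$ is an involutive anti-automorphism. It acts on $T$ by $w_0$ and sends $x_i(a),y_i(a)$ to $x_{i^*}(a),y_{i^*}(a)$. In particular it preserves $B_-$.

Let $\chi_i:N_-\to\mathbb G_a$ be the homomorphism with $\chi_i(y_j(a))=\delta_{ij}a$. For $g=ns$ with $n\in N_-$ and $s\in T$, put $\chi_i(g)=\chi_i(n)$ and $\alpha_i(g)=\alpha_i(s)$. Then for $g,h\in B_-$,
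\begin{equation}\label{eq:chi}
\chi_i(gh)=\chi_i(g)+\alpha_i(g)^{-1}\chi_i(h),\qquad \chi_{i^*}(\tau g)=\alpha_i(g)\chi_i(g).
\end{equation}
If $c=1+a\chi_i(g)$ is nonzero, then
\begin{equation}\label{eq:sl2}
\begin{gathered}
x_i(a)\,g=g'\,x_i(a'),\quad\text{where}\\
a'=\frac{a}{c\,\alpha_i(g)},\qquad g'\in N_-\,\alpha_i^\vee(c)\,g,\qquad \chi_i(g')=\frac{\chi_i(g)}{c}.
\end{gathered}
\end{equation}
To see this, write $g=u\,y_i(p)\,s$ with $u\in N_-\cap\ker\chi_i$. This subgroup is normalized by $x_i(a)$, and $x_i(a)y_i(p)=y_i(p/c)\,\alpha_i^\vee(c)\,x_i(a/c)$ holds in $SL_2$. These formulas are valid over any extension field of $\C$.

\subsection{Affine Grassmannian}
Put $\K=\C((t))$ and $\O=\C[[t]]$. Write $[g]$ for the image of $g\in G(\K)$ in $\Gr=G(\K)/G(\O)$, and abbreviate $[t^\mu]$ to $t^\mu$. The $G(\O)$-orbits in $\Gr$ are the varieties $\Gr^\lambda=G(\O)t^\lambda$ for $\lambda\in X_+$, and the stabilizers are connected. The $N_-(\K)$-orbits are the locally closed sets $T^\mu=N_-(\K)t^\mu$ for $\mu\in X$.

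Let $\ul=(\lambda_1,\dots,\lambda_n)$ be a sequence in $X_+$, with sum $|\ul|$. The convolution variety $\Gr^\ul\subset\Gr^n$ consists of the points
$$[g_1,\dots,g_n]:=([g_1],[g_1g_2],\dots,[g_1\cdots g_n]),\qquad g_j\in G(\O)t^{\lambda_j}G(\O).$$
Let $m=m_\ul:\Gr^\ul\to\Gr$ be the last projection. For $\nu\in X_+$, let $C_\ul^\nu$ be the set of irreducible components of $m^{-1}(t^\nu)$ of dimension $\langle|\ul|-\nu,\rho\rangle$. Each component $Y$ is preserved by the stabilizer of $t^\nu$, so $\widetilde Y=G(\O)Y$ is a bundle over $\Gr^\nu$ with fibre $Y$.

Let $Y^\circ$ be the set of points of $Y\in C_\ul^\nu$ lying on no other component of $m^{-1}(t^\nu)$. We say that $(g_1,\dots,g_n)$ has \emph{type} $Y$ if $[g_1,\dots,g_n]\in G(\O)Y^\circ$. A tuple has at most one type. The type is unchanged by the substitutions
\begin{equation}\label{eq:gauge}
g_j\mapsto k_{j-1}\,g_j\,k_j^{-1},\qquad k_0,\dots,k_n\in G(\O).
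\end{equation}

\subsection{MV cycles}
The geometric input is the following.

\begin{Theorem}[{\cite[Theorem 3.2]{MV}}]\label{th:dim}
The intersection $\Gr^\lambda\cap T^\mu$ is empty for all but finitely many $\mu$. If it is nonempty, it has pure dimension $\langle\lambda-\mu,\rho\rangle$.
\end{Theorem}

An \emph{MV cycle} of weight $\mu$ is the closure in $\Gr^\lambda$ of an irreducible component of $\Gr^\lambda\cap T^\mu$. Let $MV(\lambda)$ be the set of these cycles, for all $\mu$. They are stable under the connected group $B_-(\O)$.

The set $\widehat T^\mu=N_-(\K)t^\mu T(\O)\subset B_-(\K)$ is a trivial principal $B_-(\O)$-bundle over $T^\mu$. For $Z\in MV(\lambda)$ of weight $\mu$, define
$$\widehat Z=\{g\in\widehat T^\mu:[g]\in Z\}\cong (Z\cap T^\mu)\times B_-(\O).$$
We use the Zariski topology, and \emph{generic} means in a suitable dense open subset. The sets $\widehat Z$ are exactly the irreducible components of $\widehat T^\mu\cap G(\O)t^\lambda G(\O)$. Now $\tau$ preserves this double coset and carries $\widehat T^\mu$ to $\widehat T^{w_0\mu}$. Hence there is an involution $\tau$ of $MV(\lambda)$ with
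$$\widehat{\tau Z}=\tau(\widehat Z),\qquad \wt\tau Z=w_0\wt Z.$$

Given $Z_j\in MV(\lambda_j)$, let $Z_1\ttt\cdots\ttt Z_n$ be the closure in $\Gr^\ul$ of the set $\{[g_1,\dots,g_n]:g_j\in\widehat Z_j\}$.

\begin{Lemma}\label{le:P}
We have $\dim m^{-1}(t^\nu)\le\langle|\ul|-\nu,\rho\rangle$. There is a bijection
$$P:MV(\lambda_1)\times\dots\times MV(\lambda_n)\to\bigsqcup_\nu C_\ul^\nu\times MV(\nu)$$
such that $P(Z_1,\dots,Z_n)=(Y,Z)$ if and only if
$$Z_1\ttt\cdots\ttt Z_n=\overline{\widetilde Y\cap m^{-1}(Z)}.$$
In this case $\wt Z=\sum\wt Z_j$, a generic tuple in $\prod\widehat Z_j$ has type $Y$, and multiplication is a dominant rational map $\prod\widehat Z_j\dashrightarrow\widehat Z$.
\end{Lemma}

\begin{proof}
We stratify $m^{-1}(T^\mu)$ in two ways. By the Iwasawa decomposition, each of its points is $[g_1,\dots,g_n]$ with $g_j\in\widehat T^{\mu_j}$, for unique $\mu_j$ with sum $\mu$. The stratum with given $\mu_j$ is an iterated bundle with fibres $\Gr^{\lambda_j}\cap T^{\mu_j}$ and connected structure group $B_-(\O)$. So $m^{-1}(T^\mu)$ has pure dimension $\langle|\ul|-\mu,\rho\rangle$, and the closures of its components are the distinct sets $Z_1\ttt\cdots\ttt Z_n$ with $\sum\wt Z_j=\mu$. Taking $\mu=\nu$ gives the first claim.

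The second stratification is by the sets $m^{-1}(\Gr^\nu\cap T^\mu)$. Their components of dimension $\langle|\ul|-\mu,\rho\rangle$ are the sets $\widetilde Y\cap m^{-1}(Z\cap T^\mu)$, for $Y\in C_\ul^\nu$ and $Z\in MV(\nu)$ of weight $\mu$. Comparing the two lists gives $P$.

Finally, $G(\O)Y^\circ\cap m^{-1}(Z)$ is open and dense in $Z_1\ttt\cdots\ttt Z_n$. So generic tuples have type $Y$ and product in $\widehat Z$. The set of products which lie in $\widehat Z$ is stable under right multiplication by $B_-(\O)$ and has dense image in $Z$. It is therefore dense in $\widehat Z$.
\end{proof}

\subsection{Category of crystals}
We follow \cite[\S2]{HK}. A crystal is a finite set with a weight map to $X$ and mutually inverse partial maps $e_i,f_i$, which change weights by $\alpha_i^\vee,-\alpha_i^\vee$. An undefined value is written $0$. The numbers $\eps_i(b)=\max\{n:e_i^nb\ne0\}$ and $\varphi_i(b)=\max\{n:f_i^nb\ne0\}$ must satisfy $\varphi_i(b)-\eps_i(b)=\langle\wt b,\alpha_i\rangle$. Morphisms commute with all of this structure. The tensor product is the Cartesian product, on which weights add and
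\begin{equation}\label{eq:rule}
f_i(b_1\otimes b_2)=\begin{cases}f_ib_1\otimes b_2&\text{if }\eps_i(b_1)\ge\varphi_i(b_2),\\ b_1\otimes f_ib_2&\text{otherwise.}\end{cases}
\end{equation}
Its associator is that of sets. A crystal has \emph{highest weight} $\lambda$ if it is generated under the $f_i$ by an element of weight $\lambda$ which is killed by all the $e_i$. The standard crystals $B(\lambda)$ are characterized as follows.

\begin{Theorem}[{\cite[6.4.21]{J}; see also \cite[Theorem 1]{HK}}]\label{th:joseph}
Let $G$ be adjoint. Suppose that $B'(\lambda)$ is a crystal of highest weight $\lambda$ for each $\lambda\in X_+$, and that $B'(\lambda+\mu)$ embeds in $B'(\lambda)\otimes B'(\mu)$ for all $\lambda,\mu$. Then $B'(\lambda)\cong B(\lambda)$ for all $\lambda$.
\end{Theorem}

The objects of $G^\vee$-$\Crys$ are the finite disjoint unions of crystals isomorphic to some $B(\lambda)$. The only morphisms between the $B(\lambda)$ are identities. The Sch\"utzenberger involution is the unique map $\xi:B(\lambda)\to B(\lambda)$ with
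$$\wt\xi b=w_0\wt b,\qquad e_i\xi=\xi f_{i^*},\qquad f_i\xi=\xi e_{i^*}.$$
It acts on a general object one component at a time, so it commutes with morphisms. The commutor is
\begin{equation}\label{eq:HK}
\sigma(b_1\otimes b_2)=\xi(\xi b_2\otimes\xi b_1).
\end{equation}
With it, $G^\vee$-$\Crys$ is a coboundary category \cite{HK}: a monoidal category with a commutor satisfying the symmetry and cactus axioms.

\section{Construction of the combinatorial Satake category}
This section recalls the definitions of \cite{K} and restates them in terms of types.

\subsection{The combinatorial Satake category}
An object of $\CS$ is a finite $X_+$-graded set $R=\bigsqcup R_\lambda$, and a morphism is a graded map. (Allowing infinite disjoint unions in both categories changes nothing below.) The tensor product is
$$(R\otimes S)_\nu=\bigsqcup_{\lambda,\mu}R_\lambda\times S_\mu\times C_{\lambda\mu}^\nu,$$
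and the unit is a point of degree $0$. The constraints are induced by the following bijections between sets of components.

\subsection{Associativity constraint}
Let $Y_1\in C_{\lambda\mu}^\gamma$ and $Y_2\in C_{\gamma\nu}^\delta$. Consider the points $[g_1,g_2,g_3]$ of $m_{\lambda\mu\nu}^{-1}(t^\delta)$ such that $(g_1,g_2)$ has type $Y_1$ and $(g_1g_2,g_3)$ has type $Y_2$. They form a bundle over $Y_2^\circ$ with fibre $Y_1^\circ$. By dimension, its closure is an element $Y$ of $C_{\lambda\mu\nu}^\delta$.

Each $Y$ arises exactly once. Indeed, the stratum of $m_{\lambda\mu\nu}^{-1}(t^\delta)$ on which $[g_1g_2]\in\Gr^\gamma$ is a bundle over $m_{\gamma\nu}^{-1}(t^\delta)$, with fibre $m_{\lambda\mu}^{-1}(t^\gamma)$ and connected structure group. Put $\alpha^1(Y)=(Y_1,Y_2)$. Using the pairs $(g_2,g_3)$ and $(g_1,g_2g_3)$ instead, we obtain $\alpha^2$. Thus we have bijections
$$\bigsqcup_\gamma C_{\lambda\mu}^\gamma\times C_{\gamma\nu}^\delta\xleftarrow{\ \alpha^1\ }C_{\lambda\mu\nu}^\delta\xrightarrow{\ \alpha^2\ }\bigsqcup_\gamma C_{\mu\nu}^\gamma\times C_{\lambda\gamma}^\delta,$$
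and the associator is $\alpha^2(\alpha^1)^{-1}$.

A point of $Y^\circ$ lies on only one component, so a single triple suffices to compute $\alpha^1$:
\begin{itemize}
\item[(A)] If $(g_1,g_2,g_3)$, $(g_1,g_2)$ and $(g_1g_2,g_3)$ have types $Y$, $Y_1$ and $Y_2$, then $\alpha^1(Y)=(Y_1,Y_2)$. The same holds for $\alpha^2$ with the pairs $(g_2,g_3)$ and $(g_1,g_2g_3)$.
\end{itemize}

\subsection{Commutativity constraint}
Regard $m_{\lambda\mu}^{-1}(t^\nu)$ as a subset of $\Gr$ by the first projection. Its points are the $[g_1]$ with $g_1g_2=t^\nu$, where $[g_1]\in\Gr^\lambda$ and $[g_2]\in\Gr^\mu$. For such a pair,
$$g_2^\top g_1^\top=t^\nu,\qquad g_2^\top=t^\nu\psi(g_1).$$
Transposition preserves each double coset of $G(\O)$. Hence the involution $L\mapsto t^\nu\psi(L)$ of $\Gr$ exchanges $m_{\lambda\mu}^{-1}(t^\nu)$ and $m_{\mu\lambda}^{-1}(t^\nu)$. The commutor is the resulting bijection $\sigma:C_{\lambda\mu}^\nu\to C_{\mu\lambda}^\nu$. It has the following property.
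\begin{itemize}
\item[(B)] If $(g_1,g_2)$ has type $Y$, then $(\tau g_2,\tau g_1)$ has type $\sigma(Y)$.
\end{itemize}
Indeed, by \eqref{eq:gauge} we may assume that $g_1g_2=t^\nu$. Then $(g_2^\top,g_1^\top)$ has type $\sigma(Y)$, and conjugation by $\dot w_0$ is another instance of \eqref{eq:gauge}.

\section{The equivalence}

\subsection{The crystal of MV cycles}
For $Z\in MV(\lambda)$, define
$$\varphi_i(Z)=-\min_{g\in\widehat Z}\val\chi_i(g),\qquad \eps_i(Z)=\varphi_i(Z)-\langle\wt Z,\alpha_i\rangle.$$
The minimum exists because $\chi_i$ extends to a regular function on $G$, which has poles of bounded order on $G(\O)t^\lambda G(\O)$. It is attained for generic $g$. Since $y_i(\C)\widehat Z=\widehat Z$, we have $\varphi_i(Z)\ge0$. By \eqref{eq:chi},
\begin{equation}\label{eq:eps}
\eps_i(Z)=\varphi_{i^*}(\tau Z)\ge0.
\end{equation}
Put $f_iZ=0$ if $\varphi_i(Z)=0$. Otherwise, taking the closure in $\Gr^\lambda$, put
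$$f_iZ=\overline{x_i\big(t^{\varphi_i(Z)-1}\O\big)\,Z}.$$

\begin{Lemma}\label{le:sl2}
Let $Z\in MV(\lambda)$ have weight $\mu$, and let $k\ge0$. Take a generic $(a,g)\in t^k\O\times\widehat Z$ and write $x_i(a)g=g'x_i(a')$ as in \eqref{eq:sl2}.
\begin{enumerate}
\item If $k\ge\varphi_i(Z)$, then $Z$ is stable under $x_i(t^k\O)$. Moreover $g'\in\widehat Z$ and $\val a'=k-\langle\mu,\alpha_i\rangle$.
\item If $k=\varphi_i(Z)-1$, then $f_iZ$ is an MV cycle of weight $\mu-\alpha_i^\vee$. Moreover $g'\in\widehat{f_iZ}$, $\val a'=\eps_i(Z)$ and $\varphi_i(f_iZ)=\varphi_i(Z)-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The valuation of $c=1+a\chi_i(g)$ is $0$ in case (1) and $-1$ in case (2). This gives the stated values of $\val a'$, and shows that $g'$ lies in $\widehat T^\mu$ in case (1) and in $\widehat T^{\mu-\alpha_i^\vee}$ in case (2). In both cases $\val a'\ge\eps_i(Z)\ge0$, so $x_i(a)[g]=[g']$.

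These points are dense in the irreducible variety $W=\overline{x_i(t^k\O)Z}$, which contains $Z$. In case (1) they lie in $T^\mu$, so $W=Z$ by Theorem \ref{th:dim}. In case (2) they lie in $T^{\mu-\alpha_i^\vee}$, so $W\ne Z$ and
$$\dim W\ge\dim Z+1=\langle\lambda-\mu+\alpha_i^\vee,\rho\rangle.$$
By Theorem \ref{th:dim}, $W$ is then an MV cycle of weight $\mu-\alpha_i^\vee$.

It follows that, for every MV cycle, $\varphi_i$ is the least $k\ge0$ such that the cycle is stable under $x_i(t^k\O)$. Hence $\varphi_i(f_iZ)\le\varphi_i(Z)-1$. Equality holds because $\val\chi_i(g')=1-\varphi_i(Z)$ in case (2).
\end{proof}

\begin{Proposition}\label{pr:crystal}
With $e_i=\tau f_{i^*}\tau$, the set $MV(\lambda)$ is a crystal of highest weight $\lambda$.
\end{Proposition}

\begin{proof}
By Lemma \ref{le:sl2} and \eqref{eq:eps}, the operators change weights correctly, and $\varphi_i,\eps_i$ count the number of times that $f_i,e_i$ can be applied.

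Suppose that $f_iZ\ne0$, and take $(a,g)$ as in Lemma \ref{le:sl2}(2). Applying $\tau$ to \eqref{eq:sl2} and using $a\in\O$, we get
$$[\tau g]=x_{i^*}(a')\,[\tau g'].$$
Here $[\tau g']\in\tau f_iZ$, and
$$\val a'=\eps_i(Z)=\eps_i(f_iZ)-1=\varphi_{i^*}(\tau f_iZ)-1.$$
So $\tau Z\subset f_{i^*}\tau f_iZ$. These MV cycles have the same weight and are therefore equal. Thus $e_if_iZ=Z$. Conjugating by $\tau$ shows that $f_ie_iZ=Z$ whenever $e_iZ\neq0$. Hence $MV(\lambda)$ is a crystal.

A cycle killed by all the $f_i$ is stable under $B_-(\O)$ and every $x_i(\O)$. These groups generate $G(\O)$, so the cycle is $\Gr^\lambda$. Applying $\tau$, we see that at most one cycle is killed by all the $e_i$. Since $e_i$ lowers dimension, this cycle is the point $\{t^\lambda\}$, and every cycle can be raised to it.
\end{proof}

\subsection{Construction of the equivalence}
Let the crystal operators act on $C_{\lambda_1\lambda_2}^\nu\times MV(\nu)$ through the second factor.

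\begin{Proposition}\label{pr:tensor}
The bijection
$$P:MV(\lambda_1)\otimes MV(\lambda_2)\to\bigsqcup_\nu C_{\lambda_1\lambda_2}^\nu\times MV(\nu)$$
is an isomorphism of crystals.
\end{Proposition}

\begin{proof}
As $P$ is a bijection preserving weights, it is enough to show that it commutes with $f_i$. Let $P(Z_1,Z_2)=(Y,Z)$, and put $\mu_1=\wt Z_1$ and $r=\varphi_i(Z)$. By Lemma \ref{le:P}, we can compute $r$ from $\chi_i(g_1g_2)$ for generic $(g_1,g_2)\in\widehat Z_1\times\widehat Z_2$. The leading terms of the two summands in \eqref{eq:chi} do not cancel generically, because replacing $g_2$ by $sg_2$ with $s\in T$ rescales only the second. Hence
$$r=\max\big(\varphi_i(Z_1),\ \varphi_i(Z_2)+\langle\mu_1,\alpha_i\rangle\big).$$
The first entry attains the maximum exactly when $\eps_i(Z_1)\ge\varphi_i(Z_2)$. So if $r=0$, then $f_i$ kills both $Z$ and $Z_1\otimes Z_2$.

Suppose that $r>0$, and write $f_i(Z_1\otimes Z_2)=Z_1'\otimes Z_2'$. For generic $(a,g_1,g_2)\in t^{r-1}\O\times\widehat Z_1\times\widehat Z_2$, identity \eqref{eq:sl2} gives
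$$x_i(a)\,[g_1,g_2]=[\,g_1',\ x_i(a')g_2\,],$$
where $a'\in\O$ by Lemma \ref{le:sl2}. That lemma also locates the two entries.
\begin{itemize}
\item If $\eps_i(Z_1)\ge\varphi_i(Z_2)$, then $r=\varphi_i(Z_1)$. So $g_1'\in\widehat{f_iZ_1}$ and $\val a'=\eps_i(Z_1)\ge\varphi_i(Z_2)$. Thus $x_i(a')[g_2]\in Z_2$.
\item Otherwise $r-1\ge\varphi_i(Z_1)$. So $g_1'\in\widehat Z_1$ and $\val a'=\varphi_i(Z_2)-1$. Thus $x_i(a')[g_2]\in f_iZ_2$.
\end{itemize}
These are the two cases of \eqref{eq:rule}, so the point lies in $Z_1'\ttt Z_2'$. Since $\widetilde Y\to\Gr^\nu$ is a $G(\O)$-equivariant bundle, we obtain
$$\overline{\widetilde Y\cap m^{-1}(f_iZ)}=\overline{x_i(t^{r-1}\O)\,(Z_1\ttt Z_2)}\subset Z_1'\ttt Z_2'.$$
The outer terms are irreducible of the same dimension, so they coincide. That is, $P(Z_1',Z_2')=(Y,f_iZ)$.
\end{proof}

The cycles $\{t^\lambda\}$ and $\{t^\mu\}$ have twisted product $\{(t^\lambda,t^{\lambda+\mu})\}$. So $C_{\lambda\mu}^{\lambda+\mu}$ is nonempty, and $MV(\lambda+\mu)$ embeds in $MV(\lambda)\otimes MV(\mu)$. For adjoint $G$, Theorem \ref{th:joseph} now gives
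$$MV(\lambda)\cong B(\lambda).$$
The same follows for any $G$. Indeed, passing to the adjoint group identifies the varieties $\Gr^\lambda$, their MV cycles and the actions of $x_i(\O)$, and by Lemma \ref{le:sl2} these determine the $f_i$. From the definition of $e_i$, we conclude that
\begin{equation}\label{eq:xi}
\tau=\xi\quad\text{on }MV(\lambda).
\end{equation}

Define $\Phi:\CS\to G^\vee$-$\Crys$ by
$$\Phi(R)=\bigsqcup_\lambda R_\lambda\times MV(\lambda).$$
This is an equivalence of categories, because the only morphisms between the $B(\lambda)$ are identities. For the same reason it respects the unit constraints. The maps $P$ of Proposition \ref{pr:tensor} give natural isomorphisms $\phi:\Phi(R)\otimes\Phi(S)\to\Phi(R\otimes S)$. It remains to check that $\phi$ intertwines the associators and the commutors, and we may do this on one-point objects.

\subsection{Compatibility of associators}
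Let $P(Z_1,Z_2,Z_3)=(Y,Z)$. Applying $\phi$ twice with the left bracketing sends $Z_1\otimes Z_2\otimes Z_3$ to $(Y_1,Y_2,Z')$, where
$$P(Z_1,Z_2)=(Y_1,Z_{12}),\qquad P(Z_{12},Z_3)=(Y_2,Z').$$
Take a generic $(g_1,g_2,g_3)\in\widehat Z_1\times\widehat Z_2\times\widehat Z_3$. By Lemma \ref{le:P}, the pair $(g_1g_2,g_3)$ is generic in $\widehat Z_{12}\times\widehat Z_3$. So $(g_1,g_2,g_3)$, $(g_1,g_2)$ and $(g_1g_2,g_3)$ have types $Y$, $Y_1$ and $Y_2$, and the products $g_1g_2g_3$ are dense in both $\widehat Z$ and $\widehat{Z'}$. By (A),
$$(Y_1,Y_2,Z')=(\alpha^1(Y),Z).$$
The same argument shows that the right bracketing gives $(\alpha^2(Y),Z)$. The two results differ by the associator of $\CS$, as required.

\subsection{Compatibility of commutors}
Let $P(Z_1,Z_2)=(Y,Z)$, and take a generic $(g_1,g_2)\in\widehat Z_1\times\widehat Z_2$. Then $(\tau g_2,\tau g_1)$ is generic in $\widehat{\tau Z_2}\times\widehat{\tau Z_1}$. It has type $\sigma(Y)$ by (B), and its product is $\tau(g_1g_2)$. Therefore
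$$P(\tau Z_2,\tau Z_1)=(\sigma(Y),\tau Z).$$
Now apply $\xi$, which commutes with the crystal isomorphism $P$. By \eqref{eq:HK} and \eqref{eq:xi}, we get
$$P\big(\sigma(Z_1\otimes Z_2)\big)=(\sigma(Y),Z),$$
as required.

Thus the equivalence $\Phi$ carries the constraints of $\CS$ to those of $G^\vee$-$\Crys$. The axioms of a coboundary category, including the pentagon, hold for crystals and hence for $\CS$. Theorem \ref{th:main} is proved. \qed

\end{document}
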